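# The Time-Space Tradeoff of Bennett's Pebble Game

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $F(n,S)$ be the least number of moves that solve Bennett's pebble game on $n$ squares with $S$ pebbles. Knill found a recursion for $F(n,S)$, and Yokoyama recently found its exponent at the smallest possible $S$. Here we give an explicit formula that determines $F(n,S)$ to within an absolute constant factor for all $n$ and $S$. We also show that the least time-space product is asymptotic to $e^{-1}n\sqrt{\log n}\,4^{\sqrt{\log n}}$.

## 1 Introduction

Bennett's pebble game [1] models the reversible simulation of an irreversible computation. It is played on a row of $n$ squares, each of which holds at most one pebble. A move puts a pebble on a square or takes one off. This is always allowed on the first square, and on any other square only when the preceding square is occupied. A solution leads from the empty board to the board with a single pebble on square $n$. Let $F(n,S)$ be the least number of moves in a solution that never has more than $S$ pebbles on the board, and let
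$$TS(n)=\min_S\, S\,F(n,S).$$
We write $\log$ for the logarithm to base 2 and $\ln$ for the natural logarithm.

Upper bounds on $F$ go back to Bennett [1] and to Levine and Sherman [2]. Knill [3] proved an exact recursion and deduced that $TS(n)=n\,2^{(2+o(1))\sqrt{\log n}}$. For $S$ proportional to $\log n$ he gave upper and lower bounds on the exponent of $F$, which meet only as $S/\log n\to\infty$. The time needed at minimum space was studied by Královič [4]. Yokoyama [5] recently proved that $F(n,\log n+1)=n^{1+\delta+o(1)}$ for $n$ a power of two, with $\delta=0.331742\ldots$. Blocki, Holman and Lee [6] give the bound $O(n\,4^{\sqrt{\log n}})$ for the time-space product in their work on a parallel version of the game.

We will determine the whole tradeoff. Theorem 2.3 states that, uniformly for $2\le n\le 2^{S-1}$,
$$F(n,S)=\Theta\left(n^{1+\tau}\left(\frac{(1+\tau\log n)\,S^2}{(S-\log n)^2}\right)^{\lambda}\right),$$
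where $\tau$ and $\lambda$ are explicit functions of $(\log n)/S$. For larger $n$ the game has no solution. At minimum space, the factor $n^{o(1)}$ of [5] turns out to be a power of $\log n$ with exponent about $1.20$. We do not compute the constants in the $\Theta$. For the time-space product we obtain the constant as well (Theorem 2.10).

The proof compares the increments of $F$ with explicit sub- and supersolutions of their recursion. A comparison principle of this kind, the equation (2) below, and a barrier of slowly varying slope were used at minimum space in [5]. The logarithmic factors are analogous to Bramson's correction for the Fisher–KPP equation [7], and we were guided by the barrier method of [8]. The only outside results used in the proofs are those of [3] quoted in Section 2.1.

## 2 Analysis of the tradeoff

### 2.1 The increments of $F(n,S)$

We use Theorems 2.1 and 2.3 and Lemma 2.5(i) of [3]. They state that $F(1,S)=1$, that $F(n,S)<\infty$ iff $n\le2^{S-1}$, that
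$$F(n,S)=\min_{1\le m<n}\big(F(m,S)+F(m,S-1)+F(n-m,S-1)\big)\qquad(n,S\ge2),\tag{1}$$
and that $F(n+1,S)-F(n,S)$ is nondecreasing in $n$.

Set $F(0,S)=0$ and $d(j,S)=F(j,S)-F(j-1,S)$, with $d(j,S)=\infty$ for $j>2^{S-1}$. Then $d(1,S)=1$, $d(2,S)\ge2$, and $d(j,S)$ is nondecreasing in $j$. For real $y>0$ put $d(y,S)=d(\lceil y\rceil,S)$.

**Lemma 2.1** *Let $S\ge2$. The list $(d(j,S))_j$ is the sorted union of the lists $(d(j,S-1))_j$ and $(d(j,S)+d(j,S-1))_j$. For real $y_1,y_2>0$, the number $d(y_1+y_2,S)$ lies between*
$$d(y_1,S-1)\quad\text{and}\quad d(y_2,S)+d(y_2,S-1).$$

**Proof.** The minimum in (1) is unchanged if we admit $m=0$ and $m=n$, and the identity then also holds for $n=1$. Both lists are nondecreasing, so (1) says that $F(n,S)$ is the sum of their $n$ smallest entries. This proves the first statement, which is also in [5].

For $v<\infty$, let $N_1$ and $N_2$ count the entries $\le v$ in the two lists. The two displayed numbers are $\le v$ iff $y_1\le N_1$ and $y_2\le N_2$, respectively. Also $d(y_1+y_2,S)\le v$ iff $y_1+y_2\le N_1+N_2$. So this last inequality holds if both of the others hold, and fails if both fail. ∎

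The next lemma is a variant of Lemma 2.9 of [3]. Its second bound covers all increments below $2^{i+1}$.

**Lemma 2.2** *For integers $i\ge0$ and $S\ge1$,*
$$\#\{j: d(j,S)\le2^i\}\ge\binom Si,\qquad \#\{j:d(j,S)<2^{i+1}\}\le\binom{S+i-1}{i}.$$

**Proof.** Both bounds are clear for $i=0$ and for $S=1$. Lemma 2.1 gives $d(j,S)\le d(j,S-1)$, so
$$2d(j,S)\le d(j,S)+d(j,S-1)\le2d(j,S-1).$$
Hence the first count at $(i,S)$ is at least the sum of its values at $(i,S-1)$ and $(i-1,S-1)$. The second is at most the sum of its values at $(i,S-1)$ and $(i-1,S)$. Apply Pascal's rule and induction. ∎

### 2.2 A formula for $F(n,S)$

For $0<\epsilon<1/2$, put $\theta=1-\epsilon$ and let $a>0$ be the unique root of
$$\epsilon^a+(\epsilon/\theta)^a=1.\tag{2}$$
The root increases from $0$ to $\infty$ with $\epsilon$. Put $\eta=(\epsilon/\theta)^a$, and let $H(p)=-p\log p-(1-p)\log(1-p)$. For $a\le1$ define
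$$\gamma=\frac{H(\epsilon)}{\theta+\epsilon\eta},\qquad \tau=\frac{\epsilon H(\eta)}{H(\epsilon)},\qquad \xi=\frac{a^2\eta(1-\eta)H(\epsilon)^2}{\theta H(\eta)^2},\qquad \lambda=\frac{a(1+\xi)}{2(1-a\xi)}.$$
By Lemma 2.5 below, $\gamma$ increases from $0$ to $1$ as $\epsilon$ runs through an interval $(0,\epsilon_*]$. A star will denote a value at $\epsilon_*$, and $\delta=\tau_*$.

**Theorem 2.3** *Let $2\le n\le2^{S-1}$, and let $\epsilon\in(0,\epsilon_*)$ be determined by $\gamma=(\log n)/S$. Then*
$$F(n,S)=\Theta\left(n^{1+\tau}\left(\frac{(1+\tau\log n)\,S^2}{(S-\log n)^2}\right)^{\lambda}\right),$$
*where the implied constants are absolute.*

The theorem is proved in Section 2.5. We first record some values and two special cases.

| $\epsilon$ | 0.01 | 0.05 | 0.1 | 0.2 | $\epsilon_*\approx0.2916$ |
|---|---|---|---|---|---|
| $\gamma$ | 0.081 | 0.294 | 0.493 | 0.798 | 1 |
| $\tau$ | 0.124 | 0.175 | 0.213 | 0.277 | 0.332 |
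| $\lambda$ | 0.075 | 0.117 | 0.155 | 0.244 | 0.400 |

Table 1. Rounded values of the exponents.

**Corollary 2.4** *(i) For fixed $0<\gamma<1$ and $n=\lfloor2^{\gamma S}\rfloor$, we have $F(n,S)=\Theta_\gamma\big(n^{1+\tau}(\log n)^{\lambda}\big)$.*

*(ii) If $j=S-\log n$ satisfies $1\le j\le\sqrt{\log n}$, then*
$$F(n,S)=\Theta\big(n^{1+\delta}(\log n)^{3\lambda_*}\,j^{-2\lambda_*}\,\theta_*^{\,a_*j}\big).$$
*In particular, the time at minimum space is $\Theta\big(n^{1+\delta}(\log n)^{3\lambda_*}\big)$.*

Part (i) closes the gap in Theorem 2.11 of [3] for every ratio $\gamma$. Part (ii) sharpens the main theorem of [5].

### 2.3 Properties of the parameters

For $A>0$ and $0<B\le A\ln2$, put
$$q=B/A,\quad\theta=e^{-q},\quad\epsilon=1-\theta,\quad L=-\ln\epsilon,\quad\eta=\frac{e^B}{1+e^B},$$
$$R(A,B)=A\ln(1-e^{-B/A})+\ln(1+e^B).$$
We attach to $(A,B)$ three *steps* and their *weights*,
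$$h_1=(q,1),\quad h_2=(L,1),\quad h_3=(L,0),\qquad p_1=\theta/\epsilon,\quad p_2=\eta,\quad p_3=1-\eta.$$
Let $(X,Y)=\sum p_ih_i=(L+q\theta/\epsilon,\ \theta/\epsilon+\eta)$. Differentiation gives $\nabla R=(-X,Y)$.

Now take $(A,B)=(a,b)$ with $b=-a\ln\theta$. The notation then agrees with Section 2.2, and (2) says that $R(a,b)=0$. We have $\epsilon X=H(\epsilon)\ln2$ and $a(L-q\eta)=H(\eta)\ln2$. Put
$$U=\frac{\theta(L-q\eta)^2}{\epsilon^2},\qquad W=\eta(1-\eta)X^2,\qquad K=\frac Ua-W.$$
Then $\xi=W/U$ and $\lambda=(U+W)/(2K)$.

The Hessian of $R$ is the form $-\theta(dB-q\,dA)^2/(A\epsilon^2)+\eta(1-\eta)\,dB^2$. Since $X-qY=L-q\eta$, its value on the vector $(Y,X)$ is $-K$. Differentiating $R(a,b(a))=0$ therefore gives
$$b'=X/Y=\gamma\ln2,\qquad b''=K/Y^3.\tag{3}$$

For $h=(h_x,h_S)$ let $\omega(h)=Yh_x-Xh_S$. Then $\omega(h_1)=-(L-q\eta)$. The values $\omega(h_2)$ and $\omega(h_3)$ have weighted mean $p_1(L-q\eta)$ and variance $W$. As $p_1+p_1^2=\theta/\epsilon^2$, we get
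$$\sum p_i\,\omega(h_i)^2=U+W=2\lambda K.\tag{4}$$

**Lemma 2.5** *(i) For $a\le1$ we have $q\le L/2$, $1/2<\eta\le\theta$ and $a\xi<1/2$. In particular $K>0$.*

*(ii) On $0<a\le1$, $\gamma$ is strictly increasing, tends to $0$ with $a$, and equals $1$ at some $a_*<1$.*

*(iii) The function $r(a)=a\ln2-b(a)$ on $(0,\infty)$ has its unique maximum at $a_*$, and $r(a_*)=\delta\ln2>\ln(5/4)$.*

**Proof.** By (2), $a\le1$ iff $\epsilon\le\theta^2$, that is, iff $q\le L/2$. In this case
$$1<\frac{\eta}{1-\eta}=\theta^{-a}\le\frac1\theta\le\frac\theta\epsilon,$$
so $1/2<\eta\le\theta$. Hence $H(\eta)\ge H(\epsilon)$ and $a\xi\le1/(4\theta)<1/2$. This proves (i).

Part (ii) follows from (3). Indeed, at $a=1$ we have $\theta=\eta=(\sqrt5-1)/2$ and $\gamma>1.1$.

By (3), $r$ is strictly concave on $(0,1]$, with its maximum at $a_*$. There $X=Y\ln2$, so
$$r(a_*)=\frac{aX-bY}{Y}=\frac{H(\eta)\ln2}{Y}=\delta\ln2.$$
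Since $0.3^{2/3}+(3/7)^{2/3}>1$, we have $\theta>0.7$ at $a=2/3$. As $r(a)=a\ln(2\theta)$, this gives $r(a_*)>\frac23\ln1.4>\ln(5/4)$.

Finally, let $a\ge1$ and $y=2\theta-1$. By (2),
$$2^{-a}=(1-y)^{-a}-(1+y)^{-a}\ge2ay.$$
So $r(a)\le a\ln(1+y_a)$, where $y_a=2^{-a-1}/a$. The derivative of this bound is $\ln(1+y_a)-y_a(1+a\ln2)/(1+y_a)$, which is negative. Hence $r(a)\le\ln(1+y_1)=\ln(5/4)$. ∎

From now on $x$ stands for $\ln n$, and $S$ is treated as a real variable when we differentiate. Let
$$\Omega=\{(x,S):0<x\le S\ln2\},\qquad z=S\ln2-x.$$
The condition $n\le2^{S-1}$ becomes $z\ge\ln2$. Every point of $\Omega$ is uniquely of the form $k(X,Y)$ with $k>0$ and $0<\epsilon\le\epsilon_*$. In this way $k,\epsilon,a,\lambda,\ldots$ become functions on $\Omega$. The derivative along a ray is $\partial_k=X\partial_x+Y\partial_S$.

The leading approximation to $\ln d$ is
$$\psi_0=ax-bS=\tau x=kH(\eta)\ln2.$$
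By (3),
$$\nabla\psi_0=(a,-b),\qquad\nabla^2\psi_0(h,h)=\frac{\omega(h)^2}{kK}.\tag{5}$$

To obtain estimates that are uniform as $\epsilon\to0$, we attach to $(A,B)$ the rectangle $I=[0,2L]\times[0,1]$ and the norm
$$|h|=|h_x|/L+\epsilon|h_S|.$$
Since $|h_1|=O(\epsilon)$, we have $\sum p_i|h_i|^j=O(1)$ for $j=1,2,3$. Given a point $P$, let $\|\nabla^j\phi\|$ be the supremum over $P-I$ of the norm of the $j$'th derivative of $\phi$, taken with respect to $|\cdot|$.

**Lemma 2.6** *Let $P\in\Omega$ have $z\ge\ln2$ and $k$ sufficiently large. Use the rectangle and norm of the pair $(a,b)$ at $P$. Then $P-I\subset\Omega$, the functions $L$ and $\ln k$ vary by $O(1/k)$ on $P-I$, and for $j=1,2$,*
$$\|\nabla^{j+1}\psi_0\|=O(ak^{-j}),\quad\|\nabla^j(\lambda\ln k)\|=O(ak^{-j}\ln k),\quad\|\nabla^j(ak^{-1/4})\|=O(ak^{-j-1/4}).$$

**Proof.** Let $\mathcal B$ be the ring of smooth functions of $L\in[L_*,\infty)$ that are bounded together with each of their derivatives. It contains $\epsilon$, $q/\epsilon$ and $1/L$. The number $y=aL$ solves $e^{-y}+e^{-y(1-q/L)}=1$, so it is a smooth function of $q/L\in[0,1/2]$. Hence $\mathcal B$ contains $aL$ and $\eta=1-e^{-aL}$. It then contains $X/L$, $\epsilon Y$, $\xi$, and
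$$\frac{\epsilon^2K}{L^3}=\frac{\theta(1-q\eta/L)^2(1-a\xi)}{aL},\qquad -L^2\frac{da}{dL}=\frac{aL\cdot\epsilon Y}{\theta(1-q\eta/L)}.$$
The last identity comes from differentiating (2). By Lemma 2.5(i), these two functions, as well as $aL$ and $\epsilon Y$, are bounded away from $0$. So they are units of $\mathcal B$. In particular $a=\Theta(1/L)$, and $a,\lambda\in L^{-1}\mathcal B$.

Write $\mathcal B(p,i,j)=k^pL^{-i}\epsilon^j\mathcal B$. By (5),
$$\partial_x^2\psi_0=\partial_xa\in\mathcal B(-1,3,0),\quad\partial_x\partial_S\psi_0=\partial_Sa\in\mathcal B(-1,2,1),\quad\partial_S^2\psi_0\in\mathcal B(-1,1,2).$$
Dividing by $da/dL$ gives $\partial_xL\in\mathcal B(-1,1,0)$ and $\partial_SL\in\mathcal B(-1,0,1)$. The same inclusions hold for the derivatives of $\ln k=\ln S-L-\ln(\epsilon Y)$. Thus $\partial_x$ maps $\mathcal B(p,i,j)$ into $\mathcal B(p-1,i+1,j)$, and $\partial_S$ maps it into $\mathcal B(p-1,i,j+1)$. This proves the stated bounds at each point, in terms of that point's own $k$, $L$ and $\epsilon$.

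The inclusion $P-I\subset\Omega$ follows from $x\ge kL$ and $z\ge\ln2$. Follow a segment from $P$ inside $P-I$. As long as $L$ and $\ln k$ stay within $1$ of their initial values, their total change is $O(1/k)$. For large $k$ they therefore do stay within $1$, and the bounds hold throughout $P-I$. ∎

### 2.4 One step of the recursion

For a function $\psi$, a point $P=(x,S)$ and a *split* $0<\epsilon'<1$, define
$$\alpha=\psi(x+\ln(1-\epsilon'),S-1)-\psi(P),$$
$$\beta=\ln\left(e^{\psi(x+\ln\epsilon',S-1)}+e^{\psi(x+\ln\epsilon',S)}\right)-\psi(P).$$
We call the three points other than $P$ in these expressions the *children* of $P$. By Lemma 2.1, an upper bound $\ln d\le\psi+C$ passes from the children to $P$ if $\alpha,\beta\le0$. A lower bound $\ln d\ge\psi-C$ passes if $\alpha,\beta\ge0$.

**Lemma 2.7** *There is an absolute $\sigma_0>0$ with the following property. Let $0<A\le6$ and $0<B\le A\ln2$. Suppose that for $h\in I$,*
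$$\psi(P-h)=\psi(P)-Ah_x+Bh_S+A\rho(h),$$
*where $L|\partial_x\rho|\le\sigma$, $|\partial_S\rho|\le\epsilon\sigma$ and $\sigma\le\sigma_0$. Then there is a split $\epsilon'\le2/3$, with children in $P-I$, such that $\alpha=0$ and*
$$\beta=R(A,B)+A\sum p_i\rho(h_i)+O(A\sigma^2).$$

**Proof.** Take $\epsilon'=\epsilon e^\nu$ with $|\nu|\le1/4$, and put
$$q'=-\ln(1-\epsilon')=q+(\epsilon/\theta)\nu+O(\epsilon\nu^2).$$
The children are obtained by subtracting $(q',1)$, $(L-\nu,1)$ and $(L-\nu,0)$ from $P$, and these vectors lie in $I$.

We have $\alpha=A(q-q'+\rho(q',1))$. Here $\rho(q',1)=O(\epsilon\sigma)$ and $dq'/d\nu\ge\epsilon/2$. By continuity, $\alpha$ vanishes at some $\nu=O(\sigma)$. For this $\nu$ we have $\rho(q',1)=\rho(h_1)+O(\epsilon\sigma^2)$, so
$$\nu=p_1\rho(h_1)+O(\sigma^2).$$
Next,
$$\beta=R(A,B)+A\nu+\ln\left(\eta e^{A\rho(L-\nu,1)}+(1-\eta)e^{A\rho(L-\nu,0)}\right).$$
The two values of $\rho$ here are $O(\sigma)$, and they differ from $\rho(h_2)$ and $\rho(h_3)$ by $O(\sigma^2)$. Expanding the logarithm gives the result. ∎

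Near the edge $z=0$ we need a further term $w(z)$. Let either $m\ge1$ and $u(0)=4$, or $m=-1$ and $0<u(0)\le1/4$. Define $u(z)\le u(0)$ and $w(z)$ for $z\ge0$ by
$$z=2\lambda_*\left(\frac1u+\frac{2m}{\sqrt u}\right)-c,\qquad w=2\lambda_*\left(\ln u+2m\sqrt u\right),$$
where $c$ is fixed by the value of $u(0)$. We call $w$ a *profile*. The function $u$ decreases to $0$, and
$$w'=-u,\qquad w''=\frac{u^2}{2\lambda_*(1+m\sqrt u)}.\tag{6}$$
It follows that $w''=O(u^2)$ and $w'''=O(uw'')$, with absolute constants. In particular, $u$ and $w''$ change by absolutely bounded factors on intervals of bounded length. With constants that depend on the profile, we also have
$$u=\Theta\left(\frac1{1+z}\right),\qquad w=-2\lambda_*\ln(1+z)+O(1),\qquad uz-2\lambda_*=O(\sqrt u).\tag{7}$$

For $u\ge0$ put
$$G(u)=R(a_*+u,\ b_*+u\ln2),\qquad g(u)=\frac12\sum p_i\,z(h_i)^2.$$
Here $z(h)=h_S\ln2-h_x$, and the steps and weights are those of $(a_*+u,\ b_*+u\ln2)$.

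**Lemma 2.8** *For every $C_1>0$ there are profiles $w_+$, $w_-$ and a number $\kappa>0$ such that, for $w=w_\pm$ and all $z\ge0$,*
$$w''\le1/C_1,\qquad\mp\big(G(u)+g(u)w''\big)\ge C_1uw''+\kappa u^{5/2}.$$
*Moreover, for $w_+$ we have $u\ge3$ on $0\le z\le3\ln2$.*

**Proof.** Let $\mu=K_*/(2Y_*^2)$. Since $X_*=Y_*\ln2$, the computation of the Hessian of $R$ gives $G(u)=-\mu u^2+O(u^3)$. Equation (4) gives $g(0)=2\lambda_*\mu$. By (6),
$$G(u)+g(u)w''=-\mu u^2\frac{m\sqrt u}{1+m\sqrt u}+O(u^3),$$
and $C_1uw''=O(u^3)$, with constants independent of $m$. For $u\le1/4$ the fraction has the sign of $m$ and absolute value at least $\sqrt u/2$. So there is $u_1\le1/4$, independent of $m$, such that both inequalities hold for $u\le u_1$ with $\kappa=\mu/4$. The upper sign belongs to $m\ge1$ and the lower sign to $m=-1$. For $w_-$ take $m=-1$ and $u(0)=u_1$.

For $u>0$, Lemma 2.5(iii) gives $b_*+u\ln2<b(a_*+u)$. Since $R$ increases with $B$, we get $G(u)<0$. Thus $G$ has a negative maximum on $[u_1,4]$. On the other hand, $w''=-u'=O(1/m)$ uniformly for $m\ge1$. Taking $m$ large and decreasing $\kappa$ gives all the claims for $w_+$. ∎

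### 2.5 Bounds on $F(n,S)$

Fix a smooth function $\chi(L)$ with values in $[0,1]$, equal to $1$ for $L\le L_*+1$ and to $0$ for $L\ge L_*+2$. Define
$$\psi_\pm=\psi_0+\lambda\ln k+\chi(L)\big(2\lambda_*\ln S+w_\pm(z)\big)\mp Mak^{-1/4}.$$

**Lemma 2.9** *The profiles and the constants $M$ and $k_0$ can be chosen so that the following holds. For each sign, every $P\in\Omega$ with $z\ge\ln2$ and $k\ge k_0$ has a split $\epsilon'\le2/3$ for which $\psi_\pm$ satisfies*
$$\mp\alpha\ge0,\qquad\mp\beta\ge0.$$
*The children lie in $\Omega$ and have $k$-coordinate at least $k/2$. For the upper sign they also have $z\ge\ln2$.*

**Proof.** We choose, in this order, an absolute constant $C_1$, the profiles of Lemma 2.8, the constant $M$, and $k_0$. Implied constants may depend on everything except $k_0$, unless we say otherwise. Write $\psi=\psi_\pm$ and $w=w_\pm$.

*Case 1: $z>S^{2/3}$.* Put $\phi=\psi-\psi_0$. If $\chi$ does not vanish identically on $P-I$, then $a$, $\epsilon$ and $k/S$ are all $\Theta(1)$. In that case (7) and $w''=O(u^2)$ show that the term containing $\chi$ has first derivatives $O(k^{-2/3})$ and second derivatives $O(k^{-4/3})$. Together with Lemma 2.6, this gives
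$$\|\nabla\phi\|=O(ak^{-2/3}),\qquad\|\nabla^2\phi\|=O(ak^{-4/3}).$$
So Lemma 2.7 applies with $(A,B)=(a,b)$ and $\sigma=O(k^{-2/3})$. By Taylor's formula,
$$a\rho(h_i)=\tfrac12\nabla^2\psi_0(h_i,h_i)-\nabla\phi\cdot h_i+O(a|h_i|^2k^{-4/3}).$$
Summing with the weights $p_i$ and using (4) and (5), we get $\beta=\lambda/k-\partial_k\phi+O(ak^{-4/3})$. Now
$$\partial_k\phi=\frac\lambda k+\chi\,\frac{2\lambda_*-uz}k\pm\frac M4ak^{-5/4},$$
and the middle term is $O(ak^{-4/3})$ by (7). Therefore
$$\mp\beta=\frac M4ak^{-5/4}+O(ak^{-4/3}),$$
which is positive for large $k$.

*Case 2: $z\le S^{2/3}$, and $z\ge2\ln2$ if the sign is the upper one.* For large $k$ we have $\chi=1$ near $P$, $k=\Theta(S)$ and $a-a_*=O(z/k)$. Write $\psi=\psi_0+w(z)+\phi$, where now
$$\phi=\lambda\ln k+2\lambda_*\ln S\mp Mak^{-1/4}.$$
By homogeneity, the derivatives of order $j=1,2,3$ are $O(k^{1-j})$ for $\psi_0$ and $O(k^{-j}\ln k)$ for $\phi$.

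We apply Lemma 2.7 with $(A,-B)=\nabla\psi(P)$, that is,
$$A=a+u+\partial_x\phi,\qquad B=b+u\ln2-\partial_S\phi.$$
This pair is within $o(1)$ of $(a_*+u,\ b_*+u\ln2)$, where $u\le4$. For large $k$ it therefore lies in a compact subset of $\{0<A<6,\ 0<B<A\ln2\}$ that is independent of all our choices. We may take $\sigma\le Cw''+O(1/k)$ with $C$ absolute. Put $Q(f)=\frac12\sum p_i\nabla^2f(h_i,h_i)$, with the steps and weights of $(A,B)$. Lemma 2.7 and Taylor's formula give
$$\beta=R(A,B)+Q(\psi)+E+O(k^{-2}),\qquad|E|\le C_1uw'',$$
with an absolute constant $C_1$. Here we used $(w'')^2+|w'''|=O(uw'')$. We take $C_1$ so large that $w''\le1/C_1$ ensures $\sigma\le\sigma_0$ for large $k$. This fixes the profiles.

The function $\Phi(a,u)=R(a+u,\ b(a)+u\ln2)$ vanishes at $u=0$, and its $u$-derivative there is $Y\ln2-X=z/k$. Hence $\Phi=uz/k+u^2\Phi_2(a,u)$ with $\Phi_2$ smooth and $u^2\Phi_2(a_*,u)=G(u)$. Since $uz=O(1)$, we get
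$$\Phi=G(u)+uz/k+O(u/k).$$
Let $\mathcal E=uk^{-1}\ln k+k^{-2}(\ln k)^2$. The gradient of $R$ at $(a+u,\ b+u\ln2)$ is $(-X,Y)+O(u)$, so
$$R(A,B)=G(u)+\frac{uz}k-\partial_k\phi+O(\mathcal E),\qquad\partial_k\phi=\frac{\lambda+2\lambda_*}k\pm\frac M4ak^{-5/4}.$$
The pair $(A,B)$ is within $O(u+k^{-1}\ln k)$ of $(a,b)$, and within $O((z+\ln k)/k)$ of $(a_*+u,\ b_*+u\ln2)$. By (4), (5) and the definition of $g$,
$$Q(\psi_0)=\lambda/k+O(\mathcal E),\qquad Q(w)=g(u)w''+O(\mathcal E),\qquad Q(\phi)=O(\mathcal E).$$

Add these estimates, and apply Lemma 2.8 and (7). The terms $\lambda/k$ cancel, leaving
$$\mp\beta\ge\kappa u^{5/2}+\frac M4ak^{-5/4}-C_2\frac{\sqrt u}k-O(\mathcal E),$$
where $C_2$ depends only on the profiles. Since $\sqrt u/k=(u^{5/2})^{1/5}(k^{-5/4})^{4/5}$, Young's inequality lets us choose $M$ so that the third term is at most half the sum of the first two. Also
$$u/k=k^{-1/4}(u^{5/2})^{2/5}(k^{-5/4})^{3/5},$$
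so $\mathcal E=o(u^{5/2}+k^{-5/4})$ uniformly as $k\to\infty$. Thus $\mp\beta>0$ for large $k$.

*Case 3: the upper sign and $\ln2\le z<2\ln2$.* Take $\epsilon'=1/2$. The child $(x-\ln2,S-1)$ has the same value of $z$ as $P$, so $\alpha=-r(a_*)+o(1)$ as $k\to\infty$. The child $(x-\ln2,S)$ has $z$ larger by $\ln2$, and $u\ge3$ in between. By Lemma 2.5(iii), for large $k$ we have $\alpha<0$ and $e^\beta\le4/5+1/8<1$.

It remains to check the statements about the children. In Case 1 they lie in $\Omega$ and have $k$-coordinate at least $k/2$ by Lemma 2.6. In Cases 2 and 3 the same holds because the steps are bounded and lower $z$ by at most $\ln2$. For the upper sign, Cases 1 and 2 have $z\ge2\ln2$, and Case 3 does not lower $z$. So the children have $z\ge\ln2$. ∎

**Proof of Theorem 2.3.** Let $D(x,S)=\ln d(e^x,S)$. Consider points of $\Omega$ with $S$ an integer and $z\ge\ln2$.

First let $k\le k_0$. We have $X\le L+1$ and $\epsilon Y\ge1/2$, so $x\le k\ln(2eS/k)$ and $e^x=O(S^{k_0})$. Fix an integer $i>k_0$. For large $S$ we have $e^x\le\binom Si$, and then $d(e^x,S)\le2^i$ by Lemma 2.2. The remaining values of $S$ contribute only finitely many increments, all finite. Thus $D$ is bounded, and $F(n,S)=\Theta(n)$.

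In this range $\tau x\le k_0$. The ratio $S/z$ is also bounded, since either $L\ge L_*+1$ and $z=\Theta(S)$, or $S=O(k_0)$. The formula of the theorem is therefore $\Theta(n)$ too, which proves the theorem for $k\le k_0$.

The functions $\psi_\pm$ are bounded on $k_0/2\le k\le k_0$, because $S$ is bounded there wherever $\chi\ne0$. So there is a constant $C$ for which
$$\psi_--C\le D\le\psi_++C\tag{8}$$
on this strip. We claim that (8) holds for all $k\ge k_0/2$.

Use induction on $S$, and for fixed $S$ on $\lfloor x/\ln(3/2)\rfloor$. If $k>k_0$, take the split given by Lemma 2.9. The children come earlier in the induction, because $\epsilon'\le2/3$. They satisfy the required half of (8) by the induction hypothesis. The only exception is a child with $z<\ln2$, which can occur only for the lower sign, and there $D=\infty$. Lemma 2.1 with $y_2=\epsilon'e^x$ and $y_1=(1-\epsilon')e^x$ now gives (8) at $P$.

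For $k>k_0$ we have $1+\tau\log n=1+kH(\eta)=\Theta(k)$. Wherever $\chi\ne1$ we have $z=\Theta(S)$. Also $\lambda-\lambda_*=O(z/S)$, so $(\lambda-\lambda_*)\ln(S/z)=O(1)$. Hence (7) gives
$$\psi_\pm=\tau x+\lambda\ln(1+\tau\log n)+2\lambda\ln(S/z)+O(1).$$
Finally, monotonicity of $d$ gives
$$\tfrac n2\,d(n/2,S)\le F(n,S)\le n\,d(n,S).$$
By Lemma 2.6 and (7), $\psi_-$ changes by $O(1)$ when $x$ is lowered by $\ln2$. So both sides have the order stated in the theorem. ∎

**Proof of Corollary 2.4.** Part (i) is immediate, since rounding $n$ changes $\tau$ and $\lambda$ by $O_\gamma(1/S)$. For (ii), expand $\psi_0$ at the point $(x,\log n)$, where $\epsilon=\epsilon_*$. By (5), $\tau x=\delta x-b_*j+O(j^2/S)$. Also $\lambda=\lambda_*+O(j/S)$. Substitute these in the theorem. ∎

### 2.6 The minimum time-space product

The product $S\,F(n,S)$ is smallest when $S$ is much larger than $\log n$. There the two bounds of Lemma 2.2 nearly agree, which lets us determine the constant.

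**Theorem 2.10** *Let $\ell=\sqrt{\log n}$. Then*
$$TS(n)=\frac{\ell+O(\log\ell)}{e}\;4^{\ell}\,n.$$

**Proof.** In this proof $k$ is a positive integer and $S_k=(k!\,n)^{1/k}$. We have
$$2^kS_k=4^\ell\,2^{(k-\ell)^2/k}\,(k!)^{1/k}.$$
For $k=\lceil\ell\rceil$, Stirling's formula shows that this is $4^\ell(\ell+O(\log\ell))/e$. For every $k$, the inequality $(k!)^{1/k}\ge k/e$ gives
$$2^kS_k\ge4^\ell\big(k+(k-\ell)^2\ln2\big)/e\ge4^\ell(\ell-1)/e.\tag{9}$$

For the upper bound, take $k=\lceil\ell\rceil$ and $S=\lceil S_k\rceil+k$. Then $\binom Sk\ge n$, so $F(n,S)\le2^kn$ by Lemma 2.2. Since $S=S_k(1+2^{-\Omega(\ell)})$, the upper bound follows.

For the lower bound, let $n$ be large and let $S$ attain $TS(n)$. Since $F\ge n$, we have $S\le2^{3\ell}$. Put $y_i=\binom{S+i-1}i$, so that $y_i\le S^i$.

If $S<2^{\ell/3}$, then $y_i\le n/2$ for $i=\lfloor5\ell/2\rfloor$. By Lemma 2.2 this gives $F(n,S)\ge2^in$, contrary to the upper bound. So $S\ge2^{\ell/3}$. Let $k$ be the largest index with $y_k\le n$. From $(S/i)^i\le y_i\le S^i$ we get $k=\Theta(\ell)$, and hence $S_k,S_{k+1}\ge2^{\Omega(\ell)}$.

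By Lemma 2.2, at least $n-y_i$ of the first $n$ increments are at least $2^{i+1}$. Therefore
$$F(n,S)\ge n+\sum_{i=0}^k2^i(n-y_i)\ge2^k(2n-y_k-y_{k-1}).$$
We have $y_{k-1}\le kn/S$ and $y_k/n=(S/S_k)^k+O(k^2/S)$. Thus
$$S\,F(n,S)\ge2^kn\big(p(S)-O(k^2)\big),\qquad p(s)=s\big(2-(s/S_k)^k\big).$$
The inequalities $y_k\le n<y_{k+1}$ imply $S_{k+1}-k\le S\le S_k$. The function $p$ is concave, so $p(S)$ is at least the smaller of its values at these two endpoints. Since $S_{k+1}^{k+1}=(k+1)S_k^k$, these values satisfy
$$p(S_k)=S_k,\qquad p(S_{k+1}-k)\ge2S_{k+1}-3k-1.$$
It follows that
$$TS(n)\ge(1-2^{-\Omega(\ell)})\,n\,\min(2^kS_k,\ 2^{k+1}S_{k+1}),$$
and (9) completes the proof. ∎
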